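# The minimum degree threshold for Hamiltonicity of biclaw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d(t)$ be the least integer such that every connected balanced bipartite graph with minimum degree at least $d(t)$ and no induced double star $S_{t,t}$ is Hamiltonian. Pokrovskiy and Yang proved that $d(t)$ is finite, by an argument that gives an exponential bound. We determine its order of magnitude, with constants that differ by a factor of two:
$$\Big(\frac18-o(1)\Big)\frac{t^2}{\log t}\le d(t)\le\Big(\frac14+o(1)\Big)\frac{t^2}{\log t}.$$
We also show that minimum degree $12$ suffices for the biclaw $S_{3,3}$, which is the case in the conjecture of Flandrin, Fouquet and Li.

## 1. Introduction

The double star $S_{a,b}$ consists of an edge with $a$ leaves attached to one end and $b$ leaves attached to the other. The *biclaw* is $S_{3,3}$. A graph is *$F$-free* if it has no induced copy of $F$. A bipartite graph is *balanced* if its two classes have the same size. Logarithms are natural unless a base is shown.

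### Previous results

Flandrin, Fouquet and Li [4] conjectured that $d(3)$ is finite. They proved Hamiltonicity under the condition $\delta(G)\ge\max\{9,(|V(G)|+14)/6\}$; see also [3].

Bai and Li [2] proved that a connected balanced bipartite graph is Hamiltonian if it is $S_{1,3}$-free with $\delta\ge4$, or $S_{2,3}$-free with $\delta\ge12$. For $S_{t,t}$-free graphs with $t\ge2$, they showed that $\delta\ge2t^2$ gives a $2$-factor. For the biclaw this is $\delta\ge18$.

Pokrovskiy and Yang [8] proved the conjecture, and more generally that $d(t)$ is finite for every $t$. They state no numerical bound. Tracing their constants gives a bound that is exponential in $t$ and exceeds $10^{13}$ for $t=3$. We know of no better bound for any $t\ge3$.

### New results

**Theorem 1.** *Let $0<\varepsilon<1/8$, and let $t$ be sufficiently large in terms of $\varepsilon$.*

*(a) Every connected balanced $S_{t,t}$-free bipartite graph with minimum degree at least $(\frac14+\varepsilon)t^2/\log t$ has a Hamilton path between any two vertices in different classes. In particular, it is Hamiltonian.*

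*(b) There are arbitrarily large connected balanced $S_{t,t}$-free bipartite graphs with minimum degree at least $(\frac18-\varepsilon)t^2/\log t$, maximum degree at most $t^2$, and no perfect matching.*

Thus $d(t)=\Theta(t^2/\log t)$. The corresponding thresholds for perfect matchings and $2$-factors have the same order, so the theorem also improves the $2$-factor bound of [2].

For small $t$ we give explicit bounds.

**Theorem 2.** *We have $d(3)\le12$, and $d(t)\le4t^2$ for every $t\ge2$.*

Every $S_{2,3}$-free graph is $S_{3,3}$-free, so Theorem 2 contains the $S_{2,3}$ theorem of Bai and Li, with the same degree bound. We do not determine the exact value of $d(3)$ or the leading constant of $d(t)$.

### Method

The proof in [8] shows that the graph is almost complete. We prove vertex expansion instead. The main step, Lemma 5, says that two subgraphs with suitable minimum degrees must touch. A second new ingredient, Lemma 9, finds subgraphs of minimum degree $t$ on polynomially many vertices.

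To pass from expansion to Hamiltonicity we use three known ideas:

- Pósa's rotations [9];
- the crossing argument of McDiarmid and Yolov [7];
- rotating the two ends of a path in separate segments, as in Krivelevich and Sudakov [6] and Hefetz, Krivelevich and Szabó [5].

We prove the versions we need.

### Notation

Throughout, $t\ge2$, and bipartite graphs have classes $X$ and $Y$. For any vertex set $A$, let $N(A)$ be the set of vertices with a neighbour in $A$. This set may meet $A$.

A *hole* is a pair $(A,B)$ of subsets of different classes with no edge between them. It is an *$(a,b)$-hole* if $|A|=a$ and $|B|=b$. (See [1] for extremal results on holes.) As in [8], we use the fact that a bipartite graph is $S_{t,t}$-free exactly when

> **(F)** for no edge $uv$ is there a $(t,t)$-hole $(A,B)$ with $A\subseteq N(u)$ and $B\subseteq N(v)$.

Note that such a hole automatically avoids $u$ and $v$.

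We also use the standard fact that a nonempty graph with at least $c$ times as many edges as vertices has an induced subgraph of minimum degree at least $c$.

## 2. The lower bound

*Proof of Theorem 1(b).* Put
$$q=\Big\lceil\Big(\frac18-\varepsilon\Big)\frac{t^2}{\log t}\Big\rceil,\qquad D=\Big\lfloor\frac{t-1}2\Big\rfloor,\qquad k=t-D>\frac t2.$$

Consider a random bipartite graph with classes of size $q+1$ and edge probability $p=4(\log t)/t$. Each degree has mean $(\frac12-4\varepsilon+o(1))t$. By Chernoff's inequality and a union bound, the maximum degree is at most $D$ with probability $1-o(1)$. The expected number of $(k,k)$-holes is
$$\binom{q+1}{k}^2(1-p)^{k^2}\le\left(\Big(\frac{e(q+1)}k\Big)^2e^{-pk}\right)^k\le\Big(\frac{2e(q+1)}{t^2}\Big)^{2k}=o(1).$$
So there is a bipartite graph $F$ with classes of size $q+1$, maximum degree at most $D$, and no $(k,k)$-hole.

Take any $\ell\ge q+2$. For $1\le i\le2\ell$, take disjoint sets $X_i,Y_i$ with
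$$(|X_i|,|Y_i|)=\begin{cases}(q+1,\,q)&\text{if } i\le\ell,\\ (q,\,q+1)&\text{if } i>\ell.\end{cases}$$
Join $X_i$ completely to $Y_i$. Whenever $|i-j|=1$, put between $X_i$ and $Y_j$ an induced subgraph of $F$ with the appropriate class sizes. There are no other edges.

This graph is balanced, and all its degrees lie between $q$ and $q+1+2D\le t^2$. It is connected, because $q\ge k$ and so each of the subgraphs of $F$ used has an edge. The set $X_1\cup\dots\cup X_\ell$ has $\ell(q+1)$ vertices and at most $\ell q+q+1<\ell(q+1)$ neighbours. Hence there is no perfect matching.

It remains to check (F). Suppose that $xy$ is an edge with $x\in X_i$ and $y\in Y_j$, and that $(A,B)$ is a $(t,t)$-hole with $A\subseteq N(y)$ and $B\subseteq N(x)$.

The vertex $y$ has at most $2D<t$ neighbours outside $X_j$. So $A$ meets $X_j$, which forces $B\cap Y_j=\emptyset$. Likewise $B$ meets $Y_i$, and $A\cap X_i=\emptyset$. In particular $i\ne j$, so $|i-j|=1$.

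Now $A\setminus X_j$ lies in only one of $X_{j-1},X_{j+1}$, so $|A\cap X_j|\ge t-D=k$. Similarly $|B\cap Y_i|\ge k$. This gives a $(k,k)$-hole between $X_j$ and $Y_i$, contrary to the choice of $F$. ∎

## 3. Cores and expansion

**Lemma 3.** *Let $G$ be an $S_{t,t}$-free bipartite graph.*

*(a) If $u$ has at least $t$ neighbours in a set $A$, then every neighbour of $u$ has at most $t-1$ neighbours outside $N(A)$.*

*(b) If $G[P]$ has minimum degree at least $t$, then $P\subseteq N(P)$, and every vertex of $N(P)$ has at most $t-1$ neighbours outside $N(P)$.*

*Proof.* If (a) failed for a neighbour $v$ of $u$, then $t$ vertices of $N(u)\cap A$ and $t$ vertices of $N(v)\setminus N(A)$ would violate (F). Part (b) follows by taking $A=P$. ∎

Call an integer $m\ge t$ *admissible* if the following holds for every integer $b$ with $0\le b\le t-1$. In every bipartite graph with classes $A,W$ of size $m$, in which all vertices of $W$ have degree at most $b$, there is a hole with $t$ vertices in $A$ and $t-b$ vertices in $W$.

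**Lemma 4.** *(a) Every integer $m\ge\lfloor t^2/4\rfloor+t$ is admissible.*

*(b) For fixed $\eta>0$ and large $t$, the integer $m=\lceil(\frac14+\eta)t^2/\log t\rceil$ is admissible.*

*Proof.* Put $k=t-b$. Any $k$ vertices of $W$ have at most $bk\le\lfloor t^2/4\rfloor$ neighbours in total. This proves (a).

For (b), choose a uniformly random $k$-subset $W'$ of $W$. A vertex $a\in A$ has no neighbour in $W'$ with probability $\binom{m-\deg a}{k}/\binom mk$. The sequence $j\mapsto\binom{m-j}k$, for $0\le j\le m$, is convex and nonincreasing. The average degree in $A$ is at most $b$. Hence
$$\mathbb E|A\setminus N(W')|\ge m\,\frac{\binom{m-b}k}{\binom mk}=m\prod_{i=0}^{k-1}\Big(1+\frac b{m-b-i}\Big)^{-1}\ge m\exp\Big(-\frac{t^2}{4(m-t)}\Big).$$
The last expression is $t^{2-1/(1+4\eta)-o(1)}$, which is at least $t$ for large $t$. ∎

For the rest of this section we assume:

> **(∗)** $G$ is a connected $S_{t,t}$-free bipartite graph, $m$ is admissible, and every vertex has degree at least $\delta$, where $\delta\ge m+2(t-1)$.

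An *$X$-core* is a nonempty vertex set $P$ such that

- each vertex of $P\cap X$ has at least $m$ neighbours in $P$, and
- each vertex of $P\cap Y$ has at least $t$ neighbours in $P$.

A *$Y$-core* is defined by exchanging $X$ and $Y$.

**Lemma 5.** *Every $X$-core is at distance at most $1$ from every $Y$-core.*

*Proof.* Suppose not. Choose an $X$-core $P$ and a $Y$-core $Q$ whose distance is at least $2$ and, subject to this, as small as possible.

By Lemma 3(b), the set $N(P)$ contains $P$ and induces a graph of minimum degree at least $\delta-t+1\ge m$. So $N(P)$ is an $X$-core, and it is one step closer to $Q$. Hence the distance between $P$ and $Q$ is exactly $2$.

Let $M=N(P)\cap N(Q)$. This set is nonempty and disjoint from $P\cup Q$. By Lemma 3(b), every vertex of $M$ has at least $\delta-2(t-1)\ge m$ neighbours in $M$. Define
$$f(v)=\begin{cases}|N(v)\cap P|&\text{if } v\in M\cap X,\\ |N(v)\cap Q|&\text{if } v\in M\cap Y.\end{cases}$$
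Choose $v\in M$ maximizing $f$, and put $b=f(v)$. The situation is symmetric under exchanging $(X,P)$ with $(Y,Q)$, so we may assume $v\in Y$. Since $v\in N(P)$ and $Q\cap N(P)=\emptyset$, Lemma 3(b) gives $b\le t-1$.

The vertex $v$ has a neighbour $u\in P\cap X$. Choose sets
$$A\subseteq N(u)\cap P,\qquad W\subseteq N(v)\cap M,\qquad |A|=|W|=m.$$
Each $w\in W$ lies in $M\cap X$, so it has at most $f(w)\le b$ neighbours in $A$. By admissibility there is a $(t,t-b)$-hole $(A',W')$ with $A'\subseteq A$ and $W'\subseteq W$.

The $b$ vertices of $N(v)\cap Q$ lie outside $W'$, and they have no neighbours in $A'\subseteq P$. Adding them to $W'$ gives a $(t,t)$-hole between $N(u)$ and $N(v)$. This contradicts (F). ∎

Call $A\subseteq X$ *heavy* if $A\supseteq P\cap X$ for some $X$-core $P$. Call $B\subseteq Y$ *heavy* if $B\supseteq Q\cap Y$ for some $Y$-core $Q$. A subset of a class is *light* if it is not heavy. Put
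$$C=\frac{\delta-m+1}{t-1}.$$

**Lemma 6.** *(a) At least one side of every hole is light.*

*(b) Every nonempty light set $A$ satisfies $|N(A)|\ge C|A|+m-1$.*

*(c) If $|X|=|Y|=n$, then every heavy set $A$ satisfies $|N(A)|\ge n-n/C$.*

*Proof.* (a) Let $A\subseteq X$ and $B\subseteq Y$ be heavy, with corresponding cores $P$ and $Q$. By Lemma 5 there is an edge $uv$ with $u\in P$ and $v\in Q$. (If the cores share a vertex $v$, take a neighbour $u$ of $v$ in $P$.)

If $u\in X$, this edge joins $A$ to $B$. If $u\in Y$, then $u$ has at least $t$ neighbours in $A$, and $v$ has at least $t$ neighbours in $B$. Then (F) gives an edge between $A$ and $B$.

(b) Assume $A\subseteq X$, and put $B=N(A)$. We have $|B|\ge\delta=C(t-1)+m-1$, so we may assume $|A|\ge t$.

No subset of $A\cup B$ is an $X$-core. So we can delete vertices of $G[A\cup B]$ one at a time, each time removing an $X$-vertex of current degree at most $m-1$ or a $Y$-vertex of current degree at most $t-1$. Stop as soon as the remaining sets $A',B'$ satisfy $|A'|=t-1$ or $|B'|=m-1$. The number of remaining edges is then at most
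$$|A'||B'|=(m-1)|A'|+(t-1)|B'|-(m-1)(t-1).$$
Adding back the deleted edges gives
$$\delta|A|\le e(A,B)\le(m-1)|A|+(t-1)|B|-(m-1)(t-1),$$
which rearranges to the claim.

(c) By (a), the vertices of the opposite class outside $N(A)$ form a light set. By (b), there are at most $n/C$ of them. ∎

## 4. Rotations

Let $P=v_1\dots v_{2n}$ be a Hamilton path of a balanced bipartite graph. If $v_1v_i$ is an edge, the *rotation* at $v_1$ with *pivot* $v_i$ produces the Hamilton path
$$v_{i-1}v_{i-2}\dots v_1\,v_iv_{i+1}\dots v_{2n}.$$
We allow $i=2$, which changes nothing. Only vertices before the pivot move. The new end lies in the class of $v_1$ and is adjacent to the pivot. The only path edge that can be lost is the one joining the new end to the pivot.

The next lemma is a form of Pósa's lemma [9].

**Lemma 7.** *Let $v$ be an end of $P$, and let $Z$ be a subset of the opposite class. Keep the other end fixed. Let $R_j$ be the set of vertices that can be made the moving end by at most $j$ rotations with pivots in $Z$, so that $R_0=\{v\}$. Let $R=\bigcup_jR_j$. Then*
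$$|N(R_j)\cap Z|\le2|R_{j+1}|-1\qquad\text{and}\qquad|N(R)\cap Z|\le2|R|-1.$$

*Proof.* Let $z\in Z$ be adjacent to $u\in R_j$. Let $Q$ be a path with end $u$, obtained by at most $j$ such rotations.

If an edge $zw$ of $P$ was lost along the way, then $w$ became an end at that moment, so $w\in R_j$. Otherwise $z$ has the same neighbours on $Q$ as on $P$, because it has the same degree on both paths. Rotating $Q$ with pivot $z$ then puts one of these neighbours in $R_{j+1}$.

So every vertex of $N(R_j)\cap Z$ is adjacent on $P$ to a vertex of $R_{j+1}$. Since $v\in R_{j+1}$ has only one neighbour on $P$, the first inequality follows. Taking $j$ large gives the second. ∎

The following is a bipartite form of the crossing argument in [7].

**Lemma 8.** *Let $G$ be a balanced bipartite graph with classes of size $n\ge2$ and no $(\beta+1,\beta+1)$-hole. Suppose that every subset $S$ of a class with $|N(S)|<2|S|$ contains a vertex of degree at least $2\beta+1$. Then $G$ is Hamiltonian.*

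*Proof.* Suppose not. Add edges between the classes to obtain an edge-maximal non-Hamiltonian bipartite graph $H$. It is not complete bipartite, so by maximality it has a Hamilton path. The hypotheses still hold in $H$.

Apply Lemma 7 at one end and then at the other, allowing all pivots. We obtain a Hamilton path $v_1\dots v_{2n}$ whose ends both have degree at least $2\beta+1$. The ends are not adjacent.

Choose a set $I$ of $2\beta+1$ indices of neighbours of $v_1$, and a set $J$ of $2\beta+1$ indices of neighbours of $v_{2n}$. Their medians $i_0$ and $j_0$ are distinct, by parity.

Suppose $i_0<j_0$. The sets $\{v_{i-1}:i\in I,\ i\le i_0\}$ and $\{v_{j+1}:j\in J,\ j\ge j_0\}$ have size $\beta+1$ and lie in different classes. So there is an edge $v_{i-1}v_{j+1}$ between them. It gives the Hamilton cycle
$$v_1\,v_i\dots v_j\,v_{2n}\dots v_{j+1}\,v_{i-1}\dots v_1.$$

Suppose $j_0<i_0$. In the same way there is an edge $v_{i+1}v_{j+1}$ with $i\in I$, $i\ge i_0$, $j\in J$ and $j\le j_0$. It gives the Hamilton cycle
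$$v_1\dots v_j\,v_{2n}\dots v_{i+1}\,v_{j+1}\dots v_i\,v_1.$$
Both cases contradict the choice of $H$. ∎

## 5. Proof of Theorem 2

We use one of two sets of parameters:
$$(\delta,m,q)=(4t^2,\,t^2,\,2t^2)\quad\text{for general }t,\qquad(\delta,m,q)=(12,5,7)\quad\text{for }t=3.$$
Let $G$ be a connected $S_{t,t}$-free bipartite graph with classes of size $n$ and minimum degree at least $\delta$. In both cases (∗) holds, by Lemma 4(a).

Let $\beta$ be the largest integer such that $G$ has a $(\beta,\beta)$-hole. We verify the hypothesis of Lemma 8. This is immediate if $\delta\ge2\beta+1$, so assume $\beta\ge\delta/2$.

A $(\beta,\beta)$-hole has a light side, and this side has at most $n-\beta$ neighbours. So Lemma 6(b) gives
$$n\ge(C+1)\beta+m-1.\tag{1}$$

Let $S$ satisfy $|N(S)|<2|S|$, say with $S\subseteq X$. By averaging, some vertex has more than $\delta/2$ neighbours in $S$. So there is a set $A\subseteq S$ of $q$ vertices with a common neighbour. By Lemma 3(a),
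$$|N(x)\setminus N(T)|\le t-1\quad\text{whenever }x\in A,\ T\subseteq A\setminus\{x\},\ |T|=t.\tag{2}$$

**The set $A$ is heavy.** Let $A^*$ be the set of vertices with at least $t$ neighbours in $A$. Fix $x\in A$, and choose $T$ in (2) uniformly at random. A vertex of $N(x)\setminus A^*$ has at most $t-2$ neighbours in $A\setminus\{x\}$. It therefore lies in $N(T)$ with probability at most $t(t-2)/(q-1)\le1/2$.

By (2), it follows that $|N(x)\setminus A^*|\le2(t-1)$. So every $x\in A$ has at least $m$ neighbours in $A^*$, and $A\cup A^*$ is an $X$-core.

It remains to find a vertex of $A$ with degree greater than $2\beta$.

**The bound $4t^2$.** Here $C=(3t^2+1)/(t-1)>3t+3$ and $\beta\ge2t^2$. Lemma 6(c) and (1) give
$$|N(A)|\ge(1-1/C)(C+1)\beta\ge3t\beta.$$
Fix a $t$-subset $T$ of $A$. By (2),
$$|N(T)|\ge|N(A)|-q(t-1)>3t\beta-2t^3\ge2t\beta.$$
So some vertex of $T$ has degree greater than $2\beta$.

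**The bound $12$.** Here $t=3$, $C=4$ and $\beta\ge6$. By (1), $n\ge5\beta+4$.

The set $Z=Y\setminus N(A)$ is light and has at most $n-7$ neighbours. So $|Z|\le(n-11)/4$ by Lemma 6(b), a bound that also holds if $Z$ is empty. Hence
$$|N(A)|\ge\frac{3n+11}4\ge\frac{15\beta+23}4.\tag{3}$$

There are $7\binom63=140$ pairs $(x,T)$ as in (2). A vertex with exactly $j$ neighbours in $A$ belongs to $N(x)\setminus N(T)$ for exactly $c_j=j\binom{7-j}3$ of these pairs. We have
$$(c_1,\dots,c_7)=(20,20,12,4,0,0,0),$$
so $16j+3c_j\ge76$ for all $1\le j\le7$.

Sum this inequality over the vertices of $N(A)$. By (2), the terms $c_j$ add up to at most $280$. Thus
$$16\sum_{x\in A}\deg x+840\ge76|N(A)|.$$

Suppose that all seven degrees are at most $2\beta$. Then
$$19|N(A)|\le56\beta+210.\tag{4}$$
Combining (3) and (4) gives $61\beta\le403$, so $\beta=6$. Now (3) gives $|N(A)|\ge29$, and (4) gives $551\le546$, a contradiction.

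In both cases Lemma 8 shows that $G$ is Hamiltonian. ∎

## 6. Small subgraphs of minimum degree $t$

For Theorem 1(a) we need another way to find vertices of large degree in sets that expand poorly. It rests on the following lemma. We have not optimized its exponents.

**Lemma 9.** *For large $t$, every $S_{t,t}$-free bipartite graph $H$ with minimum degree at least $t^2/(20\log t)$ has a nonempty set $K$ of at most $t^{300}$ vertices such that $H[K]$ has minimum degree at least $t$.*

*Proof.* Put $a=\lceil t^2/(20\log t)\rceil$. It suffices to find a nonempty subgraph on at most $t^{300}$ vertices with at least $t$ times as many edges as vertices.

**Case 1: some vertex $v$ has degree greater than $t^{43}$.** Choose $u\in N(v)$ and $A\subseteq N(u)$ with $|A|=a$. Let $B$ be the set of vertices of $N(v)$ with fewer than $2t$ neighbours in $A$.

Let $T$ be a uniformly random $t$-subset of $A$. Each vertex of $B$ lies outside $N(T)$ with probability at least
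$$\prod_{i=0}^{t-1}\Big(1-\frac{2t}{a-i}\Big)\ge\exp\Big(-\frac{2t^2}{a-3t}\Big)\ge t^{-41}.$$
Lemma 3(a) gives $|N(v)\setminus N(T)|<t$ for every $T$. Hence $|B|\le t^{42}$.

We can therefore choose $a$ vertices of $N(v)\setminus B$. Together with $A$, they span at least $2ta$ edges on $2a$ vertices, as required.

**Case 2: all degrees are at most $t^{43}$.** We first show that for every vertex $w$ there is a set $B_w\subseteq N(w)$ such that
$$|B_w|\le t^{0.6}\qquad\text{and}\qquad|N(x)\cap N(B_w)|\ge t\ \text{ for all }x\in N(w).\tag{5}$$

Put $g=\lceil\sqrt t\,\rceil$, and choose $2g$ disjoint $g$-subsets $D_1,\dots,D_{2g}$ of $N(w)$. Say that $D_i$ *serves* a vertex $x\in N(w)$ if $|N(x)\cap N(D_i)|\ge t$.

Suppose that $g$ of these sets fail to serve $x$. Their union contains at least $t$ neighbours of $w$. So Lemma 3(a) gives $\deg x<gt+t<a$, which is impossible.

Thus each $x\in N(w)$ is served by more than half of the sets. By averaging, for any subset of $N(w)$ there is a $D_i$ serving at least half of that subset. Choosing greedily, we find at most $43\log_2t+1$ sets that together serve all of $N(w)$. Their union satisfies (5).

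Now fix a vertex $w_0$, and define
$$T_0=\{w_0\},\qquad T_{i+1}=\bigcup_{w\in T_i}B_w,\qquad U_i=N(N(T_i)).$$
The sets $U_i$ lie alternately in the two classes, and
$$1\le|U_i|\le t^{86+0.6i}.$$

By (5), each vertex of $N(T_i)$ has at least $t$ neighbours in $N(T_{i+1})$. So by Lemma 3(a), each vertex of $U_i$ has at least $a-t$ neighbours in $U_{i+1}$.

Since $|U_{300}|\le t^{266}<(t^{0.9})^{300}$, there is some $i<300$ with $|U_{i+1}|\le t^{0.9}|U_i|$. For this $i$,
$$e(U_i,U_{i+1})\ge(a-t)|U_i|\ge t\big(|U_i|+|U_{i+1}|\big).$$
Also $|U_i|+|U_{i+1}|\le2t^{266}\le t^{300}$, as required. ∎

## 7. Proof of Theorem 1(a)

Let $G$ be as in Theorem 1(a), with $|X|=|Y|=n$. Put
$$\delta=\Big(\frac14+\varepsilon\Big)\frac{t^2}{\log t},\qquad m=\Big\lceil\Big(\frac14+\frac\varepsilon2\Big)\frac{t^2}{\log t}\Big\rceil,\qquad C=\frac{\delta-m+1}{t-1},\qquad h=\frac nC.$$
For large $t$, Lemma 4(b) shows that (∗) holds. Also $\sqrt t\le C\le\delta\le n$, so $h\ge1$.

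**Lemma 10.** *The graph $G$ has the following two properties.*

**(E1)** *Every subset $A$ of a class satisfies $|N(A)|\ge\min\{C|A|,\,n-h\}$. In particular, $|N(A)|\ge n-h$ whenever $|A|>h$.*

**(E2)** *Every nonempty subset $S$ of a class with $|N(S)|\le2|S|$ contains a vertex of degree at least $n/t^{303}$.*

*Proof.* Property (E1) follows from Lemma 6(b) and (c).

For (E2), assume $S\subseteq X$. The graph $G[S\cup N(S)]$ has at least $\delta|S|$ edges and at most $3|S|$ vertices. So it has an induced subgraph of minimum degree at least $\delta/3>t^2/(20\log t)$. Lemma 9 then gives a nonempty set $K$ such that
$$|K|\le t^{300},\qquad K\cap X\subseteq S,\qquad G[K]\text{ has minimum degree at least }t.$$

Let $U=N(K)\cap Y=N(K\cap X)$. By Lemma 3(b), each vertex of $N(K)$ has at most $t-1$ neighbours outside $N(K)$. For each vertex of $U$, choose $t$ of its neighbours in $N(K)$. Let $A$ be the set of all chosen vertices.

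Then $|A|\le t|U|$. Each vertex of $A$ has at most $t-1$ neighbours outside $U$, and hence at least $m$ in $U$. So $A\cup U$ is an $X$-core, and $A$ is heavy. Lemma 6(c) gives
$$n/2\le|N(A)|\le|U|+(t-1)|A|\le t^2|U|.$$
Since $U=N(K\cap X)$, some vertex of $K\cap X$ has degree at least $n/(2t^{302})\ge n/t^{303}$. ∎

Fix $x_0\in X$ and $y_0\in Y$, and suppose that $G$ has no Hamilton path between them. Then $G+x_0y_0$ has no Hamilton cycle through $x_0y_0$. Let $H$ be an edge-maximal bipartite supergraph of $G+x_0y_0$, on the same classes, with no such cycle. Properties (E1) and (E2) are preserved by adding edges. From now on we work in $H$.

Call a Hamilton path *good* if it contains the edge $x_0y_0$. Since $H$ is not complete bipartite, maximality gives a good path. The ends of a good path are never adjacent.

We never use $x_0$ or $y_0$ as a pivot, so rotations take good paths to good paths. If all other pivots are allowed, only one vertex of the relevant class is excluded. Lemma 7 then gives
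$$|N(R_j)|\le2|R_{j+1}|\qquad\text{and}\qquad|N(R)|\le2|R|.\tag{6}$$

**Step 1: many ends from few rotations.** By (6) and (E2), we may rotate first at one end and then at the other to obtain a good path $P$ whose ends both have degree at least $n/t^{303}$.

Put $k=700$ and $L=2k+2$. Start from any good path, and rotate at an end of degree at least $n/t^{303}$. By (6) and (E1),
$$|R_1|\ge\frac n{2t^{303}}\qquad\text{and}\qquad|R_{j+1}|\ge\frac12\min\{C|R_j|,\,n-h\}.$$
For large $t$ we have $(C/2)^{k-1}\ge t^{303}$ and $C\ge7L$. Hence
$$|R_k|\ge\frac{n-h}2>Lh.\tag{7}$$

**Step 2: rotations with pivots in a prescribed segment.** Split $P$ into $L$ vertex-disjoint subpaths, called *segments*, each with at least $2\lfloor n/L\rfloor$ vertices. A *window* is the set of vertices of one segment that lie in one class, with $x_0$ and $y_0$ removed. There are $L$ windows in each class. Every window $W$ satisfies
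$$|W|>n/L-2\ge7h-2\ge5h.$$

For each window $W$, choose a subset $B_W$ of the opposite class that is inclusion-maximal subject to
$$|B_W|\le h\qquad\text{and}\qquad|N(B_W)\cap W|\le2|B_W|.$$
Such a set exists, since the empty set satisfies both conditions.

*Claim. Let $v$ be an end of any good path. Suppose that $v$ lies in the class opposite to $W$ and that $v\notin B_W$. Then rotations at this end with pivots in $W$ produce more than $h$ different ends.*

To prove the claim, use only pivots in $Z=W\setminus N(B_W)$, and let $R$ be the resulting set of ends. Each new end is adjacent to its pivot, so $R\cap B_W=\emptyset$. By Lemma 7,
$$|N(R\cup B_W)\cap W|\le2|R|+2|B_W|=2|R\cup B_W|.$$
Since $R$ is nonempty, the maximality of $B_W$ forces $|R\cup B_W|>h$. By (E1), the left side is then at least $|W|-h>4h$. So $|R|+|B_W|>2h$, and therefore $|R|>h$. This proves the claim.

**Step 3: closing the cycle.** The union of all the sets $B_W$ has at most $Lh$ vertices in each class. By (7), at most $k$ rotations move the $X$-end of $P$ outside this union. The $Y$-end is unchanged, so at most $k$ further rotations move it outside the union too. Call the resulting good path $Q$.

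At most $2k$ edges of $P$ have been lost. Since $L=2k+2$, two segments $I$ and $J$ are still subpaths of $Q$. Name them so that $I$ comes first when $Q$ is read from its $X$-end. Write $Q$ as a concatenation $Q_1Q_2$ of two vertex-disjoint paths with $I\subseteq Q_1$ and $J\subseteq Q_2$.

Rotations at the $X$-end with pivots in $I$ only reorder the vertices of $Q_1$, and they leave its last vertex in place. Rotations at the $Y$-end with pivots in $J$ only reorder the vertices of $Q_2$, and they leave its first vertex in place. So the two kinds of rotation can be performed independently.

By the claim, there are sets $R\subseteq X$ and $R'\subseteq Y$, each of size greater than $h$, such that every pair in $R\times R'$ is the pair of ends of a good path. By (E1), some such pair is adjacent. This gives a Hamilton cycle of $H$ through $x_0y_0$, a contradiction.

So $G$ has a Hamilton path from $x_0$ to $y_0$. Choosing $x_0$ and $y_0$ adjacent gives a Hamilton cycle of $G$. ∎

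**Remark.** By (E2), at least half of the vertices in each class have degree at least $n/t^{303}$. So every graph in Theorem 1(a) has at least $n^2/(2t^{303})$ edges, whereas the graphs in Theorem 1(b) have at most $t^2n$. Pokrovskiy and Yang [8] discovered that large minimum degree forces connected balanced $S_{t,t}$-free bipartite graphs to be dense. Our results show that the minimum degree needed to force $\Omega_t(n^2)$ edges also lies between $(\frac18-o(1))t^2/\log t$ and $(\frac14+o(1))t^2/\log t$.
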